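\documentclass[letterpaper,11pt,leqno,oneside]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[left=2cm,top=2.7cm,bottom=2.7cm,right=2cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{coro}[thrm]{Corollary}
\newtheorem{pro}[thrm]{Proposition}
\newtheorem{rem}[thrm]{Remark}
\newtheorem{lem}[thrm]{Lemma}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\F{\mathcal{F}}
\def\FF{\mathbb{F}}
\def\one{\mathbf{1}}

\title{The optimal driving noise and the innovation problem for monotone jump-diffusions with state-dependent jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a real-valued Markov process $X$ with drift, diffusion, and state-dependent jumps of possibly infinite variation. We assume only that its martingale problem has a unique solution and that its transition kernels are stochastically monotone. Such a process can be driven by a noise with independent increments in many ways. We prove that the equation with a nonnegative volatility and a monotonically rearranged jump coefficient is optimal: the conditional expectation of any increasing path functional given its noise dominates, in convex order, the conditional expectation given any other noise. Hence $X$ is a real-time transformation of some noise with independent increments if and only if this one equation is pathwise unique. As an application, we show that a sticky L\'evy process with no negative jumps and unbounded variation is never such a transformation, and we bound how much any noise can reveal about it.

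\vspace{0.3cm}
\noindent\textbf{Keywords and phrases}: Innovation problem; stochastic differential equations with jumps; pathwise uniqueness; stochastic monotonicity; noise stability; sticky L\'evy processes.
\end{abstract}

\section{Introduction}
The subject of this work is a real-valued Markov process $X:=\{X_t\}_{t\in[0,1]}$ whose generator at time $t$ is
\begin{equation}\label{gen}
L_tf(x)=b(t,x)f'(x)+\frac{\sigma^2(t,x)}{2}f''(x)+\int_{\R_0}\left(f(x+z)-f(x)-\one_{\{|z|\le1\}}zf'(x)\right)\nu(t,x,dz),
\end{equation}
where $\R_0:=\R\setminus\{0\}$ and the coefficients are only required to be measurable. Since It\^o \cite{Ito51}, such a process has been constructed by solving a stochastic differential equation (SDE) driven by a noise that does not depend on the state. The generator does not determine the equation. The continuous part may be written as $\Sigma_t\cdot dB_t$ for a Wiener process $B$ of any dimension and any predictable vector $\Sigma_t$ of length $\sigma(t,X_t)$. The jumps may be produced by thinning a dominating Poisson random measure, or by transforming its atoms through any predictable map with the right image measure.

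One particular choice is the following. Take $\sigma\ge0$ and set
\begin{equation}\label{gamma}
\gamma(t,x,u):=\begin{cases}\phantom{-}\inf\{y>0:\nu(t,x,(y,\infty))\le u\},&u>0,\\ -\inf\{y>0:\nu(t,x,(-\infty,-y))\le|u|\},&u<0.\end{cases}
\end{equation}
Let $W$ be a Wiener process, and let $N$ be an independent Poisson random measure on $[0,1]\times\R_0$ with mean measure $dt\,du$ and compensated version $\bar N$. Writing $\gamma_t(u):=\gamma(t,X_{t^-},u)$, we call
\begin{equation}\label{SDE}
dX_t=b(t,X_{t^-})dt+\sigma(t,X_{t^-})dW_t+\int_{\{|\gamma_t|\le1\}}\gamma_t(u)\bar N(dt,du)+\int_{\{|\gamma_t|>1\}}\gamma_t(u)N(dt,du)
\end{equation}
the \emph{quantile equation}. It includes every equation $dX_t=b(t,X_t)dt+\phi(t,X_{t^-})dZ_t$ with $\phi\ge0$ and $Z$ a L\'evy process, once $Z$ is written in terms of $(W,N)$.

Equations that give the same law can behave very differently. Brownian motion is a strong solution of $dX=dW$ but not of Tanaka's equation. With jumps, the thinning equation may be pathwise unique while (\ref{SDE}) is not (see Section \ref{example}). The failure of one equation therefore leaves open the more basic question, known as the innovation problem (see Tsirelson \cite{Ts98}): is $X$ a real-time transformation of \emph{some} process with independent increments?

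One line of research has approached this question through examples. Tsirelson's equation has no strong solution, yet its solution generates a Brownian filtration \cite{ES1}, and the same happens for a planar Markov martingale \cite{CR}. Negative answers are known for a change of measure \cite{DFST} and a change of time \cite{ES2} of Brownian motion, for Walsh's Brownian motion \cite{Ts97}, and for sticky Brownian motion \cite{Wa99}. Each of these rests on an argument designed for the process at hand. A second line concerns quantile couplings of monotone processes. They solve adapted transport problems in discrete time \cite{Ru85} and for scalar diffusions that are already known to be pathwise unique \cite{BT,BKR}, and they generate a flow for monotone Feller processes \cite{BF}. Closest to our work is a theorem of Janvresse, Laurent, and de la Rue \cite{JLR}: the filtration of a monotone real Markov chain indexed by the negative integers is standard if and only if its quantile parametrization is generating. In that setting the only obstruction is a nontrivial tail $\sigma$-field. In continuous time, as sticky Brownian motion shows, information can be missing from the noise although every germ $\sigma$-field is trivial. We know of no earlier necessary and sufficient condition for jump-diffusions.

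Here we give such a condition for all stochastically monotone processes with generator (\ref{gen}) that are unique in law. No continuity, ellipticity, or moment assumption is made. The condition comes from a comparison that remains informative when strong solutions do not exist. Let $\eta$ be any finite or countable family of processes with independent increments, relative to a filtration in which $X$ still has the generator (\ref{gen}). Theorem \ref{main} states that
\begin{equation}\label{cx}
\E\,\varphi\big(\E[F(X)\,|\,\eta]\big)\le\E\,\varphi\big(\E[F(X)\,|\,W,N]\big)
\end{equation}
for every convex $\varphi$ and every increasing integrable path functional $F$. As a result, $X$ is a functional of some such $\eta$ if and only if (\ref{SDE}) is pathwise unique (Theorem \ref{criterion}). In one direction, a strong solution of any equation for $X$ proves pathwise uniqueness for (\ref{SDE}). In the other, a counterexample for (\ref{SDE}) rules out all equations at once. For instance, let $X$ be a L\'evy process with no negative jumps and unbounded variation, made sticky at $0$ with parameter $\theta$. We show that every noise satisfies
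\begin{equation}\label{stickybound}
\E\left[\P[X_t\le y\,|\,\eta]^m\right]\le\P_{m\theta}[X_t\le y],\qquad m\ge1,\ y\ge0,
\end{equation}
where the right-hand side refers to the process with parameter $m\theta$. This extends Warren's negative result \cite{Wa99} to processes with jumps and makes it quantitative.

Our argument passes through discrete time. On a grid, $X$ is an increasing function of independent uniform variables, namely its conditional quantiles. These always determine $X$ on the grid, even if (\ref{SDE}) has no strong solution, so they carry more information than $(W,N)$. We remove the excess by erasing a small random fraction of the time steps. A rearrangement inequality shows that the surviving quantiles are more informative than the surviving increments of $\eta$. The erasure barely affects functionals of $\eta$, while it suppresses the high-degree part of a function of the quantiles. A small-time analysis then shows that the low-degree part converges to the Wiener--Poisson chaos expansion. The use of stability under erasure or resampling to single out the classical part of a scaling limit is due to Tsirelson \cite{Ts04}; see also \cite{BKS}.

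Section \ref{setup} states the assumptions, and Section \ref{prelim} collects the classical tools. The two ingredients of the proof appear in Sections \ref{comparison} and \ref{smalltime}, and the main theorems in Section \ref{mainsec}. Section \ref{applications} treats sticky L\'evy processes and diffusions, and Section \ref{example} shows that monotonicity cannot be dropped. The proofs are gathered in the Appendix.

\textbf{General Notation:} $D$ is the space of c\`adl\`ag functions on $[0,1]$, ordered pointwise, and ``increasing'' always means nondecreasing. Filtrations satisfy the usual conditions, and $\FF^X=\{\F^X_t\}$ is the one generated by $X$. We write $\|\cdot\|$ for $L^2$ norms and $\Phi$ for the standard normal distribution function. Any finite time horizon reduces to $[0,1]$ by scaling.

\section{Setup and standing assumptions}\label{setup}
Fix $x_0\in\R$, Borel functions $b$ and $\sigma\ge0$ on $[0,1]\times\R$, and a Borel kernel $\nu$ with $\int(z^2\wedge1)\nu(t,x,dz)<\infty$. Given a filtered probability space $(\Omega,\F,\FF=\{\F_t\},\P)$, an \emph{$\FF$-solution} is an $\FF$-semimartingale $X$ with $X_0=x_0$ whose characteristics, for the truncation function $z\one_{\{|z|\le1\}}$, are
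\[
\int_0^tb(s,X_{s^-})ds,\qquad\int_0^t\sigma^2(s,X_{s^-})ds,\qquad ds\,\nu(s,X_{s^-},dz).
\]
We impose two conditions.
\begin{enumerate}
\item[(S1)] A solution exists on some filtered probability space, and all solutions have the same law.
\item[(S2)] For $s<t$ there is a Borel kernel $P_{s,t}$ such that $\P[X_t\in\cdot\,|\,\F^X_s]=P_{s,t}(X_s,\cdot)$ and $x\mapsto P_{s,t}(x,(y,\infty))$ is increasing for every $y$.
\end{enumerate}

An \emph{$\FF$-noise} is a finite or countable family $\eta=(\eta^1,\eta^2,\dots)$ of real $\FF$-adapted c\`adl\`ag processes, null at $0$ and continuous in probability, such that $\{\eta_t-\eta_s\}_{t\ge s}$ is independent of $\F_s$ for each $s$. We say that the process \emph{admits an innovation} if some filtered probability space carries an $\FF$-solution $X$ and an $\FF$-noise $\eta$ such that $X$ is a.s.\ equal to a measurable function of $\eta$. In that case $X$ is adapted to $\eta$, because $\E[\,\cdot\,|\,\eta]=\E[\,\cdot\,|\,\eta_r,r\le s]$ on $L^1(\F_s)$.

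\begin{rem}\label{remS}We comment on these definitions.
\begin{enumerate}
\item Countably many Wiener processes and Poisson random measures can be encoded as a noise. In particular, $(W,N)$ is equivalent to the L\'evy process $(W,J)$, where $J_t:=\int_0^t\int\mathrm{sgn}(u)e^{-|u|}N(ds,du)$.
\item Requiring $X$ to keep its characteristics in $\FF$ expresses that the transformation works in real time: the past of the noise says no more about the future of $X$ than the present value of $X$ does (see Lemma \ref{classical}).
\item Suppose that $\nu=0$ and that the martingale problem is well posed from every initial time and point, with locally bounded coefficients. Then (S2) is automatic. Indeed, the process is strong Markov \cite{SV}, and two independent copies can be glued together when they meet.
\item For regular coefficients, (S2) corresponds to $x\mapsto x+\gamma(t,x,u)$ being increasing for every $u$; see \cite{Kol} for a formulation in terms of the tails of $\nu$. We shall not use this correspondence.
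\end{enumerate}
\end{rem}

\section{Notation and preliminary results}\label{prelim}
By (\ref{gamma}), for $y>0$,
\begin{equation}\label{tails}
\gamma(t,x,u)>y\iff0<u<\nu(t,x,(y,\infty)),\qquad\gamma(t,x,u)<-y\iff-\nu(t,x,(-\infty,-y))<u<0.
\end{equation}
Thus $\nu(t,x,\cdot)$ is the restriction to $\R_0$ of the image of Lebesgue measure under $\gamma(t,x,\cdot)$. This is the matching of tail integrals used in \cite[Section 4]{FL} to remove a state-dependent intensity. The next lemma lists the facts that we need from general theory.

\begin{lem}\label{classical}
Assume (S1) and (S2).
\begin{enumerate}
\item The equation (\ref{SDE}) with $X_0=x_0$ has a weak solution, and every weak solution is an $\FF$-solution \cite[Theorem III.2.26]{JS}.
\item Let $X$ be an $\FF$-solution with continuous martingale part $X^c$ and compensated jump measure $\bar\mu$. By (S1) and \cite[Theorem III.4.29]{JS}, every $G\in L^2(\F_1^X)$ can be written as
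\begin{equation}\label{PRP}
G=\E G+\int_0^1\alpha_s\,dX^c_s+\int_0^1\!\int_{\R_0}\psi_s(z)\,\bar\mu(ds,dz),
\end{equation}
with $\FF^X$-predictable integrands for which both integrals are square-integrable martingales.
\item These integrals are also $\FF$-martingales, since $X$ has the same characteristics in $\FF$ and in $\FF^X$. Consequently, $\P[X_t\in\cdot\,|\,\F_s]=P_{s,t}(X_s,\cdot)$.
\end{enumerate}
\end{lem}

Throughout, $n$ runs over the powers of $2$. We set $t_k:=k/n$, $T_k:=(t_{k-1},t_k]$, and $\Delta_kX:=X_{t_k}-X_{t_{k-1}}$, and we write $k(s)$ for the index with $s\in T_{k(s)}$. The quantile functions
\[
q_k(x,u):=\inf\{y:P_{t_{k-1},t_k}(x,(-\infty,y])\ge u\},\qquad u\in(0,1),
\]
are increasing in $u$ and, by (S2), in $x$. For a noise $\eta$ and a set $S\subset\{1,\dots,n\}$, let $\eta^{(k)}:=\{\eta_t-\eta_{t_{k-1}}\}_{t\in T_k}$ and $\eta_S:=(\eta^{(k)})_{k\in S}$. The subscript $S$ is used in the same way for finite sequences. For $\rho\in(0,1)$, $\mathbf{A}_\rho$ denotes the average over $S$ with the weights $\rho^{|S|}(1-\rho)^{n-|S|}$, which corresponds to erasing each step independently with probability $1-\rho$.

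The following lemma is a form of the stability of classical noises \cite{Ts04}. A short proof is given in Appendix \ref{pfstability}.

\begin{lem}\label{stability}
For every noise $\eta$ and every square-integrable function $G$ of $\eta$,
\[
\omega_G(\rho):=\sup_n\Big(\mathbf{A}_\rho\big\|G-\E[G\,|\,\eta_S]\big\|^2\Big)^{1/2}\longrightarrow0,\qquad\text{as }\rho\to1.
\]
\end{lem}

Finally, for $c\in\R$ let $\Psi_c(Y):=\E(Y-c)_+$. This functional is $1$-Lipschitz on $L^1$, does not increase under conditional expectation, and satisfies
\begin{equation}\label{dual}
\Psi_c(\E[Y\,|\,\mathcal{G}])=\sup_{B\in\mathcal{G}}\E[(Y-c)\one_B].
\end{equation}
If $\E Y=\E Y'$ and $\Psi_c(Y)\le\Psi_c(Y')$ for all $c$, then $\E\varphi(Y)\le\E\varphi(Y')$ for all convex $\varphi$.

\section{A comparison with the quantile chain}\label{comparison}
Let $V_1,\dots,V_n$ be independent and uniform on $(0,1)$. The \emph{quantile chain} is defined by $Y_0:=x_0$ and $Y_k:=q_k(Y_{k-1},V_k)$. It has the law of $(X_{t_k})_{k\le n}$. The first ingredient of our argument (proof in Appendix \ref{pfcomparison}) says that, whichever steps are observed, the variables $V_k$ are more informative than the increments of any noise.

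\begin{pro}\label{discrete}
Assume (S1) and (S2). Let $X$ be an $\FF$-solution, $\eta$ an $\FF$-noise, and $f:\R^n\to\R$ a bounded Borel function that is increasing in each variable. Then, for every $S\subset\{1,\dots,n\}$ and $c\in\R$,
\[
\Psi_c\big(\E[f(X_{t_1},\dots,X_{t_n})\,|\,\eta_S]\big)\le\Psi_c\big(\E[f(Y_1,\dots,Y_n)\,|\,V_S]\big).
\]
\end{pro}

\begin{rem}
For $S=\{1,\dots,n\}$ this is only Jensen's inequality, and letting $n\to\infty$ gives nothing. The proposition will be used with a fixed positive fraction of the steps erased. That fraction is sent to zero only after $n\to\infty$.
\end{rem}

\section{Small-time behavior of the quantile chain}\label{smalltime}
In this section (S1) and (S2) are in force, and $(X,W,N)$ is an arbitrary weak solution of (\ref{SDE}). We first realize the quantile chain along $X$. Enlarge the space by independent uniform variables $V_k$, independent of $\F_1$, and put
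\[
U_k:=P_{t_{k-1},t_k}\big(X_{t_{k-1}},(-\infty,X_{t_k})\big)+V_k\,P_{t_{k-1},t_k}\big(X_{t_{k-1}},\{X_{t_k}\}\big),\qquad\mathcal{A}_k:=\F_{t_k}\vee\sigma(V_1,\dots,V_k).
\]
By Lemma \ref{classical} and the properties of the distributional transform \cite{Ru09}, $U_k$ is $\mathcal{A}_k$-measurable, uniform, and independent of $\mathcal{A}_{k-1}$, and
\begin{equation}\label{chain}
X_{t_k}=q_k(X_{t_{k-1}},U_k)\quad\text{a.s.}
\end{equation}

Let $\mathbf{m}:=ds\otimes\P$ and $\sigma_s:=\sigma(s,X_{s^-})$. Let $\mathcal{Y}$ be the set of $y>0$ such that a.s.\ $X$ has no jump of size $\pm y$; its complement in $(0,\infty)$ is countable. The next lemma (proof in Appendix \ref{pflocal}) describes the bulk and the tails of one step. For smooth coefficients, its second part corresponds to the leading term of the tail expansion in \cite[Theorem 6.1]{FL}. We need only a version averaged along the path, and this holds without any regularity.

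\begin{lem}\label{local}
As $n\to\infty$, the following statements hold.
\begin{enumerate}
\item $\Phi^{-1}(U_{k(s)})-\sqrt n\,\Delta_{k(s)}W\to0$ in $\mathbf{m}$-measure on the set $\{\sigma_s>0\}$.
\item Let $y\in\mathcal{Y}$, $p_k:=\P[\Delta_kX>y\,|\,\F_{t_{k-1}}]$, and $\lambda_s:=\nu(s,X_{s^-},(y,\infty))$. Then $\int_0^1|np_{k(s)}-\lambda_s|ds\to0$ in probability. The analogous statement holds for the lower tail.
\end{enumerate}
\end{lem}

We can therefore read a Gaussian increment from the bulk of $U_k$ and a Poisson atom from its extreme values. Let $\mathcal{K}:=\R\oplus L^2(\R_0,du)$, and let $\mathbb{H}$ be the Hilbert space of $\FF^X$-predictable $\mathcal{K}$-valued processes $H_s=(a_s,g_s)$ with $\|H\|^2:=\E\int_0^1\|H_s\|_{\mathcal{K}}^2ds<\infty$. The stochastic integral
\[
I(H):=\int_0^1a_s\,dW_s+\int_0^1\!\int_{\R_0}g_s(u)\,\bar N(ds,du)
\]
is an isometry on $\mathbb{H}$. To define its discrete counterpart, let $r_n(u):=n(1-u)$ for $u>1/2$ and $r_n(u):=-nu$ for $u\le1/2$, so that $r_n(U_k)$ is uniform on $(-n/2,n/2)$. For $v=(a,g)\in\mathcal{K}$, set
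\[
(j_nv)(u):=\frac{a}{\sqrt n}\,\Phi^{-1}(u)+g(r_n(u))-\frac1n\int_{-n/2}^{n/2}g(r)dr.
\]
A \emph{step process} is one of the form $H=\sum_kH_k\one_{T_k}$ with $\F^X_{t_{k-1}}$-measurable $H_k$, and for it we define
\[
I_n(H):=\sum_{k=1}^n(j_nH_k)(U_k).
\]
The summands are $(\mathcal{A}_k)$-martingale differences with conditional variance at most $2\|H_k\|_{\mathcal{K}}^2/n$. For general $H\in\mathbb{H}$ we put $I_n(H):=I_n(\pi_nH)$, where $\pi_n$ is the orthogonal projection onto the step processes. Then $\pi_nH\to H$ in $\mathbb{H}$, and
\begin{equation}\label{bound}
\|I_n(H)\|\le\sqrt2\,\|H\|,\qquad\text{and}\qquad\|I_n(H)\|\le\|H\|\quad\text{if }H=(0,g).
\end{equation}
The sums $I_n(H)$ need not converge to $I(H)$ for every $H$, since $X$ does not see $W$ where $\sigma$ vanishes. They do converge for the integrands that represent functionals of $X$, as we prove in Appendix \ref{pflinear}.

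\begin{lem}\label{linear}
For every $t\in[0,1]$ and $G\in L^2(\F^X_t)$ there is $H\in\mathbb{H}$, vanishing after time $t$, such that $G=\E G+I(H)$ and $I_n(H)\to I(H)$ in $L^2$.
\end{lem}

Iterating this lemma matches two orthogonal expansions. For an interval $T=(s,t]$ with dyadic endpoints and $v\in\mathcal{K}$, write $\xi(T,v):=I(\one_Tv)$ and $\xi_n(T,v):=I_n(\one_Tv)$. The $k$-th \emph{chaos} is the closed span of the products of $k$ variables $\xi(T,v)$ over pairwise disjoint intervals. By It\^o's theorem \cite{Ito56}, $L^2(\sigma(W,N))$ is the orthogonal sum of these spaces. Hence the orthogonal projection $\Pi_K$ onto the sum of the chaoses of order at most $K$ satisfies
\begin{equation}\label{chaos}
\Pi_KG\longrightarrow\E[G\,|\,W,N]\quad\text{in }L^2,\qquad\text{as }K\to\infty.
\end{equation}
On the discrete side we have the Hoeffding decomposition. Each $G\in L^2$ has mutually orthogonal components $G_A$, $A\subset\{1,\dots,n\}$, where $G_A$ is a function of $U_A$ with mean zero in each of its variables, such that
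\begin{equation}\label{hoeffding}
\E[G\,|\,U_S]=\sum_{A\subset S}G_A\qquad\text{for all }S.
\end{equation}
Let $\Pi^n_KG:=\sum_{|A|\le K}G_A$, which defines an orthogonal projection. The following result (proof in Appendix \ref{pflowdegree}) is our second ingredient.

\begin{pro}\label{lowdegree}
For every $G\in L^2(\F_1^X)$ and $K\ge0$, $\Pi^n_KG$ converges in law to $\Pi_KG$ as $n\to\infty$.
\end{pro}

\section{The optimality of the quantile equation}\label{mainsec}
Combining Propositions \ref{discrete} and \ref{lowdegree} with Lemma \ref{stability} gives our main result, which is proved in Appendix \ref{pfmain}.

\begin{thrm}\label{main}
Assume (S1) and (S2). Let $X$ be an $\FF$-solution and $\eta$ an $\FF$-noise. Let $(X^*,W,N)$ be any weak solution of (\ref{SDE}) started at $x_0$, possibly on another probability space. Then, for every increasing Borel functional $F:D\to\R$ with $\E|F(X)|<\infty$ and every convex $\varphi:\R\to\R$,
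\[
\E\,\varphi\big(\E[F(X)\,|\,\eta]\big)\le\E\,\varphi\big(\E[F(X^*)\,|\,W,N]\big).
\]
\end{thrm}

The answer to the innovation problem follows (proof in Appendix \ref{pfcriterion}).

\begin{thrm}\label{criterion}
Under (S1) and (S2), the following statements are equivalent:
\begin{enumerate}
\item[(a)] the process admits an innovation;
\item[(b)] pathwise uniqueness holds for (\ref{SDE}) with $X_0=x_0$;
\item[(c)] the equation (\ref{SDE}) with $X_0=x_0$ has a strong solution.
\end{enumerate}
\end{thrm}

\begin{rem}\hfill
\begin{enumerate}
\item With $\varphi(r)=r^2$, Theorem \ref{main} says that $(W,N)$ minimizes the mean square error $\|F-\E[F\,|\,\eta]\|^2$ among all noises. It does so simultaneously for all increasing square-integrable $F$, such as increasing functions of $X_t$, of $\sup_tX_t$, and of $\int_0^1X_tdt$.
\item Statement (a) holds as soon as the law of $X$ is that of a strong solution of any SDE for $X$ driven by Wiener processes and Poisson random measures, even with path-dependent coefficients. In particular, under (S1) and (S2), strong solvability of a thinning equation implies pathwise uniqueness for (\ref{SDE}), with no estimate on $\gamma$.
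\item The theorem reduces the innovation problem to a single explicit equation. It does not supply a test on the coefficients for the pathwise uniqueness of that equation.
\end{enumerate}
\end{rem}

\section{The innovation problem for sticky L\'evy processes and diffusions}\label{applications}
Let $Z$ be a L\'evy process with triplet $(b_0,\sigma_0^2,\nu_0)$, no negative jumps, and paths of unbounded variation. The case $\sigma_0=0$ is allowed. For $\theta>0$, consider the equation
\begin{equation}\label{stickySDE}
X_t=\int_0^t\one_{\{X_{s^-}>0\}}dZ_s+\theta\int_0^t\one_{\{X_{s^-}\le0\}}ds.
\end{equation}
When $Z$ is built from $(W,N)$ by rearranging $\nu_0$ as in (\ref{gamma}), this is the quantile equation for
\begin{equation}\label{stickycoef}
x_0=0,\qquad b=b_0\one_{\{x>0\}}+\theta\one_{\{x\le0\}},\qquad\sigma=\sigma_0\one_{\{x>0\}},\qquad\nu=\one_{\{x>0\}}\nu_0.
\end{equation}
Its solution is the sticky L\'evy process, which Ram\'irez and Uribe Bravo \cite{RU} study through a time change equation. We denote its law by $\P_\theta$. When $Z$ is a Wiener process, (\ref{stickySDE}) has no strong solution \cite{Chi,Wa97}; see also \cite{Bass,EP}. In that case Warren found the conditional law of $X_t$ given $Z$ \cite{Wa97} and showed that the filtration is not Brownian \cite{Wa99}. The following theorem (proof in Appendix \ref{pfsticky}) covers all $Z$ as above and all noises.

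\begin{thrm}\label{sticky}
The coefficients (\ref{stickycoef}) satisfy (S1) and (S2). For every $\FF$-solution $X$, every $\FF$-noise $\eta$, and all $t\in(0,1]$, $y\ge0$, and $m\ge1$,
\[
\E\left[\P[X_t\le y\,|\,\eta]^m\right]\le\P_{m\theta}[X_t\le y].
\]
The sticky L\'evy process admits no innovation. In particular, (\ref{stickySDE}) has no strong solution.
\end{thrm}

\begin{rem}
Taking $y=0$ and $m\to\infty$, the proof shows that $\P[X_t=0\,|\,\eta]<1$ a.s., for almost every $t$. Although the process spends positive time at the origin, no noise can certify that it is there at such a time.
\end{rem}

\begin{rem}
By Remark \ref{remS}-3, Theorem \ref{criterion} also applies to every well-posed scalar diffusion with locally bounded coefficients, including degenerate and time-inhomogeneous ones. For example, Barlow \cite{Barlow} constructed, for each $\beta<1/2$, a $\beta$-H\"older function $\sigma$, bounded between positive constants, for which $dX=\sigma(X)dW$ is not pathwise unique. Such a diffusion admits no innovation, so its natural filtration is not Brownian.
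\end{rem}

\section{An example without monotonicity}\label{example}
We close by showing that Theorem \ref{criterion} fails without the monotonicity in (S2). Let $0<\alpha<\beta<1$, and let $Z$ be the symmetric stable process with L\'evy measure $|z|^{-1-\alpha}dz$. Bass, Burdzy, and Chen \cite{BBC} constructed a $\beta$-H\"older function $\phi$, bounded between positive constants, for which pathwise uniqueness fails for $dX_t=\phi(X_{t^-})dZ_t$ from some initial point $x_0$. After multiplying $\phi$ by a constant, we may assume that it fails on $[0,1]$. This equation is (\ref{SDE}) for $b=\sigma=0$ and $\nu(x,dz)=\phi(x)^\alpha|z|^{-1-\alpha}dz$, so statement (b) is false.

The same characteristics are produced by the thinning equation
\[
X_t=x_0+\int_0^t\!\int_{\R_0}\!\int_0^{\sup\phi^\alpha}z\,\one_{\{r\le\phi(X_{s^-})^\alpha\}}\,p(ds,dz,dr),
\]
where $p$ is a Poisson random measure with mean measure $ds\,|z|^{-1-\alpha}dz\,dr$. Discard for the moment the finitely many atoms with $|z|>1$. For two solutions $X$ and $X'$, subadditivity of $|\cdot|^\beta$ gives
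\[
\E|X_t-X'_t|^\beta\le\int_{|z|\le1}|z|^{\beta-1-\alpha}dz\int_0^t\E\left|\phi(X_s)^\alpha-\phi(X'_s)^\alpha\right|ds\le C\int_0^t\E|X_s-X'_s|^\beta ds.
\]
The middle term is finite, so $X=X'$ by Gronwall's lemma. Interlacing the large atoms shows that the thinning equation is pathwise unique. It has a weak solution, by a time change of $Z$ and \cite[Theorem III.2.26]{JS}. By the Yamada--Watanabe theorem \cite{BLP}, (S1) and (a) both hold.

\appendix
\section{Proofs}

\subsection{Lemma \ref{stability}}\label{pfstability}
\textbf{Proof:} The map $G\mapsto\omega_G(\rho)$ is a seminorm bounded by $\|G\|$. Hence the complex-valued $G$ for which the assertion holds form a closed subspace. It suffices to consider the total family $G=\exp(i\sum_l\lambda_l\eta^{m_l}_{s_l})$, where the sum is finite. Such a variable factors as $G=\prod_kG^{(k)}$, where $G^{(k)}$ is a function of $\eta^{(k)}$ of modulus one. By independence and the weighted arithmetic--geometric mean inequality,
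\[
\mathbf{A}_\rho\big\|\E[G\,|\,\eta_S]\big\|^2=\mathbf{A}_\rho\prod_{k\notin S}|\E G^{(k)}|^2=\prod_{k=1}^n\left(\rho+(1-\rho)|\E G^{(k)}|^2\right)\ge|\E G|^{2(1-\rho)}.
\]
Thus $\omega_G(\rho)^2\le1-|\E G|^{2(1-\rho)}$. The increments of $\eta$ are infinitely divisible, so $\E G\neq0$ and the bound tends to $0$. \hfill$\blacksquare$

\subsection{Proposition \ref{discrete}}\label{pfcomparison}
\textbf{Proof:} Take $V_1,\dots,V_n$ on the space of $(X,\eta)$, independent of $\F_1$. We replace the steps of $X$ by quantile steps one at a time, beginning with the last. For $0\le k\le n$, let $Y^k_j:=X_{t_j}$ for $j\le k$ and $Y^k_j:=q_j(Y^k_{j-1},V_j)$ for $j>k$. Set
\[
F_k:=f(Y_1^k,\dots,Y_n^k),\qquad\mathcal{G}_k:=\sigma\big(\eta^{(j)}:j\in S,\ j\le k\big)\vee\sigma\big(V_j:j\in S,\ j>k\big).
\]
The two sides of the asserted inequality are $\Psi_c(\E[F_k\,|\,\mathcal{G}_k])$ for $k=n$ and $k=0$. So it is enough to prove that, for $1\le k\le n$,
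\begin{equation}\label{onestep}
\Psi_c(\E[F_k\,|\,\mathcal{G}_k])\le\Psi_c(\E[F_{k-1}\,|\,\mathcal{G}_{k-1}]).
\end{equation}
Fix $k$ and introduce the $\sigma$-fields
\[
\mathcal{C}:=\sigma\big(\eta^{(j)}:j\in S,\ j<k\big)\vee\sigma\big(V_j:j\in S,\ j>k\big)\ \subset\ \mathcal{H}:=\F_{t_{k-1}}\vee\sigma(V_j:j>k).
\]
Since $f$ and the maps $q_j(\cdot,u)$ are increasing, there is an $\mathcal{H}$-measurable random increasing function $\chi$ such that
\[
F_k=\chi(X_{t_k}),\qquad F_{k-1}=\tilde\chi(V_k),\qquad\text{where }\tilde\chi(u):=\chi\big(q_k(X_{t_{k-1}},u)\big).
\]
By Lemma \ref{classical}-3, $F_k$ and $F_{k-1}$ have the same conditional law given $\mathcal{H}$. As $\tilde\chi$ is increasing, it agrees a.e.\ with the quantile function of that law.

If $k\notin S$, then $\mathcal{G}_k=\mathcal{G}_{k-1}=\mathcal{C}\subset\mathcal{H}$, and (\ref{onestep}) is an equality.

If $k\in S$, take $B\in\mathcal{G}_k=\mathcal{C}\vee\sigma(\eta^{(k)})$. Because $\eta^{(k)}$ is independent of $\mathcal{H}$, the conditional probability $p:=\P[B\,|\,\mathcal{H}]$ has a $\mathcal{C}$-measurable version. Therefore $B':=\{V_k>1-p\}$ belongs to $\mathcal{G}_{k-1}=\mathcal{C}\vee\sigma(V_k)$. The integral of a random variable over an event of probability $p$ is at most the integral of its quantile function over $(1-p,1)$. Applying this conditionally on $\mathcal{H}$, we get
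\[
\E[(F_k-c)\one_B\,|\,\mathcal{H}]\le\int_{1-p}^1(\tilde\chi(u)-c)du=\E[(F_{k-1}-c)\one_{B'}\,|\,\mathcal{H}].
\]
Taking expectations and using (\ref{dual}) yields (\ref{onestep}). \hfill$\blacksquare$

\subsection{Lemma \ref{local}}\label{pflocal}
\textbf{Proof:} We treat the two assertions separately.

\smallskip\noindent\textbf{The bulk.} Let $\zeta_k:=\sqrt n\,\Delta_kW$. We first show that
\begin{equation}\label{clt}
\sqrt n\,\Delta_{k(s)}X-\sigma_s\zeta_{k(s)}\longrightarrow0\quad\text{in }\mathbf{m}\text{-measure}.
\end{equation}
For $\varepsilon>0$ and a real step process $\bar\sigma$ on a fixed dyadic grid, consider the semimartingale
\[
R_t:=X_t-x_0-\int_0^t\bar\sigma_sdW_s-\sum_{s\le t}\Delta X_s\one_{\{|\Delta X_s|>\varepsilon\}},\qquad[R]_1=\int_0^1(\sigma_s-\bar\sigma_s)^2ds+\sum_{s\le1}(\Delta X_s)^2\one_{\{|\Delta X_s|\le\varepsilon\}}.
\]
We can make $[R]_1$ arbitrarily small in probability by choosing $\varepsilon$ and $\bar\sigma$ suitably. For large $n$, the expression in (\ref{clt}) equals $\sqrt n\,\Delta_{k(s)}R+(\bar\sigma_s-\sigma_s)\zeta_{k(s)}$, except on the intervals containing a jump of absolute size greater than $\varepsilon$. The total length of those intervals tends to zero. Moreover,
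\[
\int_0^1\big(\sqrt n\,\Delta_{k(s)}R\big)^2ds=\sum_k(\Delta_kR)^2\longrightarrow[R]_1\quad\text{in probability},
\]
while $\int_0^1(\bar\sigma_s-\sigma_s)^2ds\le[R]_1$ and $\zeta_{k(s)}$ is standard normal under $\mathbf{m}$. This proves (\ref{clt}).

Next, choose strictly positive step processes $\sigma^n=\sum_k\sigma^n_k\one_{T_k}$ that converge to $\sigma$ in $\mathbf{m}$-measure. The random function
\[
\chi_k(u):=\sqrt n\,\big(q_k(X_{t_{k-1}},u)-X_{t_{k-1}}\big)/\sigma_k^n
\]
is increasing and $\mathcal{A}_{k-1}$-measurable. Fix $\kappa,\delta>0$ and let $E_k:=\{|\chi_k(U_k)-\zeta_k|>\delta\}$. By (\ref{chain}) and (\ref{clt}), $n^{-1}\sum_k\P[E_k,\ \sigma^n_k>\kappa]\to0$. Hence, on $\{\sigma^n>\kappa\}$ and outside a set whose $\mathbf{m}$-measure tends to zero, $E_k$ does not occur and $\P[E_k\,|\,\mathcal{A}_{k-1}]\le\delta$. Given $\mathcal{A}_{k-1}$, $U_k$ is uniform and $\zeta_k$ is standard normal. So the last inequality implies, for all $u\in(0,1)$,
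\begin{align*}
u&\le\P[\chi_k(U_k)\le\chi_k(u)\,|\,\mathcal{A}_{k-1}]\le\Phi(\chi_k(u))+2\delta,\\
1-u&\le\P[\chi_k(U_k)\ge\chi_k(u)\,|\,\mathcal{A}_{k-1}]\le1-\Phi(\chi_k(u))+2\delta,
\end{align*}
where we used that $\Phi$ is $1$-Lipschitz. Evaluating at $u=U_k$ outside $E_k$, we obtain $|U_k-\Phi(\zeta_k)|\le3\delta$. As $\kappa$ and $\delta$ are arbitrary, $U_{k(s)}-\Phi(\zeta_{k(s)})\to0$ in $\mathbf{m}$-measure on $\{\sigma_s>0\}$. Both terms are uniform under $\mathbf{m}$, and $\Phi^{-1}$ is uniformly continuous on compact subsets of $(0,1)$. The first assertion follows.

\smallskip\noindent\textbf{The tails.} Let $C_t$ count the jumps of $X$ greater than $y$ up to time $t$. Its compensator is $\int_0^t\lambda_sds$. The path of $X$ is c\`adl\`ag and has no jump equal to $y$, so almost surely
\begin{equation}\label{count}
\one_{\{\Delta_kX>y\}}=\Delta_kC\quad\text{for all }k\le n,\text{ once }n\text{ is large enough}.
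\end{equation}
For $M>0$, let $\tau:=1\wedge\inf\{t:\int_0^t\lambda_sds\ge M\}$ and $\delta:=\P[\tau<1]$, and let $C^\tau$ be $C$ stopped at $\tau$. Put
\[
\bar p_k:=\E[\Delta_kC^\tau\,|\,\F_{t_{k-1}}]=\E\Big[\int_{T_k}\lambda_s\one_{\{s\le\tau\}}ds\,\Big|\,\F_{t_{k-1}}\Big].
\]
By martingale convergence on $(0,1]\times\Omega$, we have $n\bar p_{k(s)}\to\lambda_s\one_{\{s\le\tau\}}$ in $L^1(\mathbf{m})$.

Now let $E_k:=\{\one_{\{\Delta_kX>y\}}\neq\Delta_kC^\tau\}$ and $\Gamma_k:=\bigcap_{j\le k}E_j^c\in\F_{t_k}$. By (\ref{count}), $\limsup_n\P[\Gamma_n^c]\le\delta$. The events $\Gamma_{k-1}\cap E_k$ are disjoint, so
\[
\E\Big[\one_{\Gamma_n}\sum_k|p_k-\bar p_k|\Big]\le\sum_k\E\Big[\one_{\Gamma_{k-1}}\big|\one_{\{\Delta_kX>y\}}-\Delta_kC^\tau\big|\Big]\le\P[\Gamma_n^c]+\E\sum_k(\Delta_kC^\tau-1)_+.
\]
The last sum is eventually zero and is dominated by $C^\tau_1$, whose mean is at most $M$. Hence the left-hand side has upper limit at most $\delta$. Since $\sum_k|p_k-\bar p_k|=\int_0^1|np_{k(s)}-n\bar p_{k(s)}|ds$ and $\delta\to0$ as $M\to\infty$, the second assertion follows. The lower tail is handled in the same way. \hfill$\blacksquare$

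\subsection{Lemma \ref{linear}}\label{pflinear}
\textbf{Proof:} We have $X^c=\int\sigma_sdW_s$, and the jump measure of $X$ is the image of $N$ under $\gamma_s$, restricted to $\R_0$. So (\ref{PRP}) reads $G=\E G+I(H)$ with
\[
H_s:=\big(\alpha_s\sigma_s,\ \psi_s\circ\gamma_s\big),\qquad\psi_s(0):=0.
\]
If $G$ is $\F^X_t$-measurable, $H$ vanishes after $t$. By (\ref{bound}), the $H\in\mathbb{H}$ with $I_n(H)\to I(H)$ in $L^2$ form a closed subspace. We may therefore treat the two components separately, and only for a total family of integrands.

\smallskip\noindent\textbf{The Gaussian component.} Let $H=(a,0)$, where $a$ is bounded and vanishes on $\{\sigma_s=0\}$, and write $\pi_nH=(a^n,0)$. By the orthogonality of martingale differences,
\[
\|I_n(H)-I(\pi_nH)\|^2=\int(a^n_s)^2\big(\Phi^{-1}(U_{k(s)})-\sqrt n\,\Delta_{k(s)}W\big)^2d\mathbf{m}.
\]
The integrand is bounded in $L^2(\mathbf{m})$. It tends to zero in measure on $\{\sigma_s>0\}$ by Lemma \ref{local}, and on $\{\sigma_s=0\}$ because $a^n\to a$. So the integral tends to zero. Also $I(\pi_nH)\to I(H)$.

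\smallskip\noindent\textbf{The jump component.} The map $\psi\mapsto(0,\psi\circ\gamma)$ is an isometry from the predictable functions in $L^2(d\P\,ds\,\nu(s,X_{s^-},dz))$ into $\mathbb{H}$. A total family in that space is formed by its elements
\begin{equation}\label{total}
h_s\one_{(y,\infty)}(z)\qquad\text{and}\qquad h_s\one_{(-\infty,-y)}(z),
\end{equation}
with $y\in\mathcal{Y}$ and $h$ bounded, continuous, and $\FF^X$-adapted. To see this, approximate $\psi$ by $w_s\psi_s(z)\one_{\{|z|>y_0\}}$, where $y_0\in\mathcal{Y}$ is small, $M$ is large, and
\[
w_s:=\Big(1-M^{-1}\int_0^s\nu(r,X_{r^-},\{|z|>y_0\})dr\Big)_+.
\]
The measure $w_s^2\,d\P\,ds\,\nu(s,X_{s^-},dz)$ is finite on $\{|z|>y_0\}$. On this set, the functions (\ref{total}) with $y\ge y_0$ span an algebra that contains the constants and generates the predictable $\sigma$-field times the Borel one. The algebra is therefore dense in $L^2$ of that measure. Multiplying by $w$ proves the claim.

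By symmetry we consider only the first type in (\ref{total}). With $\lambda$, $p_k$, and $C$ as in Appendix \ref{pflocal}, formula (\ref{tails}) gives
\[
H_s=\big(0,\ h_s\one_{(0,\lambda_s)}\big),\qquad I(H)=\int_0^1h_s(dC_s-\lambda_sds).
\]
Define step processes $H^n$ by $H^n_k:=(0,h_{t_{k-1}}\one_{(0,np_k)})$. By Lemma \ref{local} and the continuity of $h$, $\int_0^1\|H^n_s-H_s\|_{\mathcal{K}}^2ds\to0$ in probability. The sum of the conditional variances of the martingale differences in $I_n(H^n-\pi_nH)$ then tends to zero in probability. By Lenglart's inequality, $I_n(H^n)-I_n(H)\to0$ in probability.

Lemma \ref{local} also shows that $\max_kp_k\to0$ in probability. When $p_k\le1/2$, the event $\{0<r_n(U_k)<np_k\}$ equals $\{U_k>1-p_k\}$, which by (\ref{chain}) is $\{\Delta_kX>y\}$ up to a null set. Thus, with probability tending to one,
\[
I_n(H^n)=\sum_kh_{t_{k-1}}\big(\one_{\{\Delta_kX>y\}}-p_k\big).
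\]
By (\ref{count}) and Lemma \ref{local}, this converges to $I(H)$ in probability. Hence $I_n(H)\to I(H)$ in probability. Since $\|I_n(H)\|\le\|H\|=\|I(H)\|$ by (\ref{bound}), the convergence holds in $L^2$. \hfill$\blacksquare$

\subsection{Proposition \ref{lowdegree}}\label{pflowdegree}
\textbf{Proof:} Call a \emph{polynomial of degree at most $K$ on $[0,t]$} a finite linear combination $Q$ of products of at most $K$ factors $\xi(T,v)$, where the intervals in each product are disjoint and contained in $(0,t]$. For a fixed such expression and large $n$, let $Q_n$ be obtained by replacing every $\xi(T,v)$ with $\xi_n(T,v)$.

\smallskip\noindent\textbf{Convergence of polynomials.} We claim that $Q_n\to Q$ in law. It suffices to prove joint convergence of finitely many $\xi_n(T,v)$. By linearity in $v$, independence over disjoint intervals, and the Cram\'er--Wold device, it is enough to consider one pair $(T,v)$. By (\ref{bound}), we may take $v=(a,g)$ with $g$ bounded and of bounded support. Let $U$ be uniform and $\zeta:=\Phi^{-1}(U)$. The event $\{g(r_n(U))\ne0\}$ has probability $O(1/n)$, so H\"older's inequality gives $\E[|\zeta|;\,g(r_n(U))\neq0]=O(n^{-3/4})$. Therefore
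\[
\E e^{ia\zeta/\sqrt n+ig(r_n(U))}=e^{-a^2/(2n)}+\frac1n\int(e^{ig(r)}-1)dr+O(n^{-5/4}).
\]
It follows that
\[
\E e^{i\xi_n(T,v)}\longrightarrow\exp\Big\{|T|\Big(-\frac{a^2}2+\int\big(e^{ig(r)}-1-ig(r)\big)dr\Big)\Big\}=\E e^{i\xi(T,v)},
\]
which proves the claim.

\smallskip\noindent\textbf{Approximation by polynomials.} The proposition now follows from the next statement. For every $K\ge0$, dyadic $t$, $G\in L^2(\F^X_t)$, and $\varepsilon>0$, there is a polynomial $Q$ of degree at most $K$ on $[0,t]$ with
\begin{equation}\label{induction}
\|\Pi_KG-Q\|\le\varepsilon,\qquad\limsup_{n\to\infty}\|\Pi^n_KG-Q_n\|\le\varepsilon.
\end{equation}
We argue by induction on $K$. For $K=0$, take $Q=\E G$. For $K\ge1$, let $H$ be given by Lemma \ref{linear}. Choose a finite sum $\bar H=\sum_iB_i\one_{T^i}v_i$ with $\|H-\bar H\|\le\varepsilon/3$. Here $v_i\in\mathcal{K}$, the interval $T^i=(s_i,s_i']\subset(0,t]$ has dyadic endpoints, and $B_i$ is a bounded function of the values of $X$ at finitely many dyadic times in $[0,s_i]$. Then, by Lemma \ref{linear} and (\ref{bound}),
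\begin{equation}\label{simple}
\Big\|G-\E G-\sum_iB_i\,\xi(T^i,v_i)\Big\|\le\frac\varepsilon2,\qquad\limsup_{n\to\infty}\Big\|G-\E G-\sum_iB_i\,\xi_n(T^i,v_i)\Big\|\le\frac\varepsilon2.
\end{equation}

The variable $\E[B_i\,|\,W,N]$ depends only on the noise up to time $s_i$. Multiplication by $\xi(T^i,v_i)$ sends its component in the $k$-th chaos into the $(k+1)$-st chaos. Similarly, for large $n$, (\ref{chain}) shows that $B_i$ is a function of $U_1,\dots,U_{ns_i}$. Multiplying its Hoeffding component with index $A$ by $(j_nv_i)(U_k)$, where $k>ns_i$, gives a component with index $A\cup\{k\}$. Hence
\[
\Pi_K\big(B_i\,\xi(T^i,v_i)\big)=(\Pi_{K-1}B_i)\,\xi(T^i,v_i),\qquad\Pi^n_K\big(B_i\,\xi_n(T^i,v_i)\big)=(\Pi^n_{K-1}B_i)\,\xi_n(T^i,v_i).
\]
By the induction hypothesis, there is a polynomial $Q^i$ of degree at most $K-1$ on $[0,s_i]$ that satisfies (\ref{induction}) for $B_i$, with any prescribed accuracy $\varepsilon'$. Set $Q:=\E G+\sum_iQ^i\xi(T^i,v_i)$. The factors $\xi(T^i,v_i)$ and $\xi_n(T^i,v_i)$ are independent of the errors $\Pi_{K-1}B_i-Q^i$ and $\Pi_{K-1}^nB_i-Q^i_n$, respectively. Applying the projections to (\ref{simple}), we see that both quantities in (\ref{induction}) are at most $\varepsilon/2+\sqrt2\,\varepsilon'\sum_i\|v_i\|_{\mathcal{K}}$. For small $\varepsilon'$ this is at most $\varepsilon$. \hfill$\blacksquare$

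\subsection{Theorem \ref{main}}\label{pfmain}
\textbf{Proof:} Write $G:=\E[F(X)\,|\,\eta]$ and $F^*:=F(X^*)$. By (S1), $\E G=\E F^*$. So it suffices to show that, for every $c$,
\begin{equation}\label{goal}
\Psi_c(G)\le\Psi_c\big(\E[F^*\,|\,W,N]\big).
\end{equation}

\smallskip\noindent\textbf{Cylinder functionals.} Suppose first that $|F|\le1$ and that $F$ is an increasing Borel function of the values of the path at finitely many dyadic times. Let $n$ be so large that these times belong to the grid, and construct $U_1,\dots,U_n$ from $X^*$ as in Section \ref{smalltime}. By (\ref{chain}) and Proposition \ref{discrete},
\[
\Psi_c(\E[G\,|\,\eta_S])\le\Psi_c(\E[F^*\,|\,U_S])\qquad\text{for every }S.
\]
For any $K$, the Lipschitz property of $\Psi_c$ and Jensen's inequality give
\[
\Psi_c(\E[F^*\,|\,U_S])\le\Psi_c(\Pi_K^nF^*)+\big\|\E[F^*-\Pi^n_KF^*\,|\,U_S]\big\|.
\]
By (\ref{hoeffding}),
\[
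\mathbf{A}_\rho\big\|\E[F^*-\Pi^n_KF^*\,|\,U_S]\big\|^2=\sum_{|A|>K}\rho^{|A|}\|F^*_A\|^2\le\rho^K.
\]
Averaging over $S$, we arrive at
\[
\Psi_c(G)\le\omega_G(\rho)+\rho^{K/2}+\Psi_c(\Pi^n_KF^*).
\]
The variables $\Pi^n_KF^*$ are bounded in $L^2$, so Proposition \ref{lowdegree} shows that the last term tends to $\Psi_c(\Pi_KF^*)$ as $n\to\infty$. Next let $K\to\infty$ and use (\ref{chaos}). Finally let $\rho\to1$ and use Lemma \ref{stability}. This proves (\ref{goal}).

\smallskip\noindent\textbf{General functionals.} Both sides of (\ref{goal}) are continuous in $F$ for the $L^1$ norm under the law of $X$. An increasing integrable $F$ is an $L^1$ limit of functionals of the form constant plus a positive combination of indicators of increasing Borel sets. It remains to approximate such a set $B\subset D$, in probability, by increasing cylinder sets.

Identify $D$ with a Borel subset of $\R^{\mathbb{D}}$, where $\mathbb{D}$ is the set of dyadic numbers in $[0,1]$. Given $\varepsilon>0$, choose $B_0\subset B$, compact in the product topology, with $\P[X\in B\setminus B_0]<\varepsilon$. The sets
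\[
B_n:=\{w\in D:\text{ there is }w'\in B_0\text{ with }w'(t_k)\le w(t_k)\text{ for }0\le k\le n\}
\]
are closed increasing cylinder sets that contain $B_0$ and decrease with $n$. By compactness, any $w\in\bigcap_nB_n$ dominates some $w'\in B_0$ on $\mathbb{D}$, and hence everywhere by right-continuity. So $\bigcap_nB_n\subset B$, and $\P[X\in B\triangle B_n]<\varepsilon$ for large $n$. \hfill$\blacksquare$

\subsection{Theorem \ref{criterion}}\label{pfcriterion}
\textbf{Proof:} Assume (a), with $X$ a function of $\eta$, and let $(X^*,W,N)$ be any weak solution of (\ref{SDE}). Theorem \ref{main} with $F(w)=\arctan w(t)$ and $\varphi(r)=r^2$ gives
\[
\|F(X^*)\|=\|F(X)\|=\big\|\E[F(X)\,|\,\eta]\big\|\le\big\|\E[F(X^*)\,|\,W,N]\big\|.
\]
Thus $X^*_t$ is a function of $(W,N)$ for every $t$. In other words, \emph{every} weak solution is a function of its own noise.

Now let $X^0$ and $X^1$ be two solutions on the same filtered space with the same $(W,N)$. Adjoin to $\F_0$ an independent fair coin $\kappa\in\{0,1\}$. Then $(X^\kappa,W,N)$ is a weak solution, so $X^\kappa=\Theta(W,N)$ a.s.\ for some measurable $\Theta$. Since $\kappa$ is independent of $(X^0,X^1,W,N)$, we get $X^0=\Theta(W,N)=X^1$ a.s. This proves (b).

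Weak existence and pathwise uniqueness imply strong existence by the Yamada--Watanabe theorem for equations with jumps \cite{BLP}. So (b) implies (c). Finally, (c) implies (a) by Remark \ref{remS}-1. \hfill$\blacksquare$

\subsection{Theorem \ref{sticky}}\label{pfsticky}
\textbf{Proof:} We allow any starting point $x\ge0$ until the last step. Let $\Lambda:=(Z,W,J)$, with $J$ as in Remark \ref{remS}. This L\'evy process generates the same $\sigma$-field as $(W,N)$.

We shall use the following analogue of Knight's theorem. If $\Gamma$ is predictable and $A_t:=\int_0^t\one_\Gamma ds$, then on an extension of the space there are independent copies $\Lambda^+$ and $\Lambda^0$ of $\Lambda$, defined on $[0,\infty)$, with
\begin{equation}\label{split}
\int_0^t\one_\Gamma\,d\Lambda=\Lambda^+(A_t),\qquad\int_0^t\one_{\Gamma^c}\,d\Lambda=\Lambda^0(t-A_t),\qquad t\le1.
\end{equation}
To see this, continue $\Lambda$ independently after time $1$, and continue $\Gamma$ so that both clocks tend to infinity. Define $\Lambda^+$ and $\Lambda^0$ by inverting the clocks. Let $\kappa$ be the characteristic exponent of $\Lambda$, let $g^+,g^0$ be left-continuous step functions of bounded support, and put $g_s:=\one_\Gamma g^+(A_s)+\one_{\Gamma^c}g^0(s-A_s)$. Then $\exp(i\int_0^t g\cdot d\Lambda-\int_0^t\kappa(g_s)ds)$ is a bounded martingale, and $\int_0^\infty\kappa(g_s)ds=\int\kappa(g^+)+\int\kappa(g^0)$ is deterministic. This identifies the joint characteristic functional of $\Lambda^+$ and $\Lambda^0$.

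\smallskip\noindent\textbf{Existence and uniqueness in law.} This step is the time change description of the process (cf.\ \cite{RU}). For a copy $Z^+$ of $Z$, let
\[
\ell_s:=\sup_{r\le s}(-x-Z^+_r)_+,\qquad R_s:=x+Z_s^++\ell_s.
\]
As $Z$ has no negative jumps, $\ell$ is continuous. Let $a_t$ be the inverse of $s\mapsto s+\ell_s/\theta$; it is $1$-Lipschitz. Because $Z$ has unbounded variation, $0$ is regular for both open half-lines \cite[Section VII.1]{Bertoin}. By time reversal, $\P[R_s=0]\le\P[\sup_{r\le s}Z_r=0]=0$ for $s>0$. So $\{s:R_s=0\}$ is a.s.\ Lebesgue null.

The process $X_t:=R(a_t)$ satisfies $X_t=x+Z^+(a_t)+\theta(t-a_t)$. The measure $da_t$ is carried by $\{X>0\}$, and $dt-da_t$ is carried by $\{X=0\}$. Thus $da_t=\one_{\{X_t>0\}}dt$, and $X$ has the characteristics given by (\ref{stickycoef}). It is strong Markov, being the time change of $R$ by the inverse of a continuous additive functional.

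Conversely, let $X$ be any solution. By \cite[Theorem III.2.26]{JS}, we may take it to be a weak solution of the quantile equation. Choose a decreasing $f\in C^2_b$ that vanishes exactly on $[0,\infty)$. Then $L_tf\le0$, so $f(X)$ is a nonnegative supermartingale starting at $0$, and hence $X\ge0$. Apply (\ref{split}) with $\Gamma=\{X_{s^-}>0\}$, and let $Z^+$ be the first coordinate of $\Lambda^+$. We get $X_t=x+Z^+(A_t)+\theta(t-A_t)$. Skorokhod's reflection lemma gives $\theta(t-A_t)=\ell(A_t)$, that is, $A=a$. Therefore
\begin{equation}\label{jointlaw}
(X_t,\Lambda_t)=\big(R(a_t),\ \Lambda^+(a_t)+\Lambda^0(t-a_t)\big).
\end{equation}
This determines the joint law of $X$ and the noise, and proves (S1).

\smallskip\noindent\textbf{A monotone approximation.} For $z\ge0$, let $\phi_{s,t}(z):=z+Z_t-Z_s$ if $\inf_{r\in[s,t]}(z+Z_r-Z_s)>0$, and $\phi_{s,t}(z):=0$ otherwise. These maps are increasing and form a flow. Let $\mathcal{N}$ be a Poisson process of rate $\theta/\varepsilon$, independent of $\Lambda$, and define
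\[
X_t^{\varepsilon,\theta}:=\max\big(\{\phi_{0,t}(x)\}\cup\{\phi_{s,t}(\varepsilon):s\le t,\ \Delta\mathcal{N}_s=1\}\big).
\]
Thus $X^\varepsilon:=X^{\varepsilon,\theta}$ follows $Z$ while it is positive, rests at $0$, and is replaced by $X^\varepsilon\vee\varepsilon$ at the jump times of $\mathcal{N}$. Apply (\ref{split}) with $\Gamma=\{X^\varepsilon_{s^-}>0\}$, and call the clock $A^\varepsilon$. The processes $\Lambda^+,\Lambda^0,\ell,R,a$ now depend on $\varepsilon$, but their joint law does not. We have
\[
X^\varepsilon_t=x+Z^+(A_t^\varepsilon)+K_t,\qquad K_t:=\int_0^t(\varepsilon-X^\varepsilon_{s^-})_+\,d\mathcal{N}_s.
\]
Since $X^\varepsilon\ge0$, and $X^\varepsilon=\varepsilon$ at each jump time of $K$,
\begin{equation}\label{skorokhod}
0\le K_t-\ell(A^\varepsilon_t)=X^\varepsilon_t-R(A_t^\varepsilon)\le\varepsilon.
\end{equation}
The martingale $K_t-(\theta/\varepsilon)\int_0^t(\varepsilon-X_s^\varepsilon)_+ds$ has variance at most $\theta\varepsilon$. The compensator appearing here differs from $\theta(t-A^\varepsilon_t)$ by at most
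\[
\theta\int_0^1\one_{\{0<X^\varepsilon_s<\varepsilon\}}ds\le\theta\int_0^1\one_{\{R_r<\varepsilon\}}dr,
\]
which tends to $0$ in probability as $\varepsilon\to0$. Together with (\ref{skorokhod}), this shows that $A^\varepsilon_t+\ell(A^\varepsilon_t)/\theta-t\to0$, and hence $A^\varepsilon_t-a_t\to0$, in probability.

For fixed $t>0$, $a_t$ is a predictable time for $\Lambda^+$ and is independent of $\Lambda^0$. So $\Lambda^+$ and $R$ are a.s.\ continuous at $a_t$, and $\Lambda^0$ is a.s.\ continuous at $t-a_t$. Comparing (\ref{split}) and (\ref{skorokhod}) with (\ref{jointlaw}), we conclude that
\begin{equation}\label{fdd}
(X^{\varepsilon,\theta},\Lambda)\longrightarrow(X^*,\Lambda)\quad\text{in finite-dimensional distributions, as }\varepsilon\to0,
\end{equation}
where the limit is a weak solution of the quantile equation. As $X_t^{\varepsilon,\theta}$ is increasing in $x$, the transition kernels of the limit are stochastically increasing on $[0,\infty)$. Extending them to $x<0$ by their value at $0$ gives (S2).

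\smallskip\noindent\textbf{The bound.} Let $x=0$ and $0\le y<y'$. By the definition of $X^{\varepsilon,\theta}$,
\[
\P[X_t^{\varepsilon,\theta}\le y'\,|\,\Lambda]=\exp\Big(-\frac\theta\varepsilon\int_0^t\one_{\{\phi_{s,t}(\varepsilon)>y'\}}ds\Big).
\]
Raising this to the power $m$ amounts to replacing $\theta$ with $m\theta$. Take a continuous $f$ with $\one_{(-\infty,y]}\le f\le\one_{(-\infty,y']}$. By (\ref{fdd}), the uniformly bounded functions $\E[f(X_t^{\varepsilon,\theta})\,|\,\Lambda]$ converge to $\E[f(X^*_t)\,|\,\Lambda]$ weakly in $L^m$ of the law of $\Lambda$. Weak lower semicontinuity of the norm and the portmanteau theorem give
\[
\E\left[\P[X^*_t\le y\,|\,\Lambda]^m\right]\le\liminf_{\varepsilon\to0}\P[X_t^{\varepsilon,m\theta}\le y']\le\P_{m\theta}[X_t\le y'].
\]
Let $y'\downarrow y$, and apply Theorem \ref{main} with $F(w)=-\one_{\{w(t)\le y\}}$ and $\varphi(r)=|r|^m$. This proves the stated bound for every noise.

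Finally, the time spent at $0$ up to time $1$ is $1-a_1=\ell(a_1)/\theta$, which is a.s.\ positive and at most $1\wedge(\ell_1/\theta)$. If $X$ were a function of a noise, the bound with $y=0$, integrated over $t$, would give
\[
0<\int_0^1\P_\theta[X_t=0]dt\le\int_0^1\P_{m\theta}[X_t=0]dt\le\E\Big[1\wedge\frac{\ell_1}{m\theta}\Big].
\]
The right-hand side tends to $0$ as $m\to\infty$, a contradiction. \hfill$\blacksquare$

\end{document}
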